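\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thmIntro}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}^2}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}

\title{Forking and JSJ decompositions without the curve complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Perin and Sklinos's description of forking independence by JSJ decompositions, in free groups and in concrete torsion-free hyperbolic groups. We also correct its statement at the cyclic vertices.
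\end{abstract}

\section{Introduction}

This paper is about forking independence in non abelian free groups and, more generally, in torsion-free hyperbolic groups.

These groups are stable by a theorem of Sela \cite{Se8}. They therefore carry a canonical independence relation, and one would like to recognize it in group theoretic terms. Perin and Sklinos \cite{PS16} treated two kinds of parameter sets. For free factors they obtained the following.

\begin{thmIntro}\label{T1}
Let $A$ be a free factor of $\F_n$, where $n\geq 2$. Two tuples $\bar b,\bar c$ of $\F_n$ are independent over $A$ exactly when one can write $\F_n=P*A*Q$ with $\bar b\in P*A$ and $\bar c\in A*Q$.
\end{thmIntro}

Their main theorem concerns the opposite situation. A torsion-free hyperbolic group is \emph{concrete} with respect to a subgroup $A$ if it is freely indecomposable relative to $A$ and is not an extended hyperbolic floor over $A$. For a free group this only means that $A$ lies in no proper free factor \cite[Lemma 5.19]{Pe}.

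The pointed cyclic JSJ decomposition $\Lambda$ relative to $A$ has rigid, surface type and Z-type (cyclic) vertices, and each subgroup $H\supseteq A$ spans a subgraph $\Lambda_H$. A \emph{Z-refinement} of $\Lambda$ replaces each Z-type vertex by a finite tree of Z-type vertices with the same group. The finite graph $\Theta_z$ below records how two subgroups pass through a Z-type vertex $z$ (see Definition \ref{Defs}).

\begin{thmIntro}\label{T2}
Let $G$ be a non abelian torsion-free hyperbolic group, concrete with respect to a non trivial subgroup $A$, with pointed cyclic JSJ decomposition $\Lambda$. Let $\bar b,\bar c$ be tuples of $G$, and put $B=\langle A,\bar b\rangle$, $C=\langle A,\bar c\rangle$. The following are equivalent.
\begin{itemize}
\item[(i)] The tuples $\bar b$ and $\bar c$ are independent over $A$.
\item[(ii)] In some Z-refinement $\Lambda'$ of $\Lambda$, every component of $\Lambda'_B\cap\Lambda'_C$ is a tree with at most one non Z-type vertex and no surface type vertex.
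\item[(iii)] The graph $\Lambda_B\cap\Lambda_C$ has no surface type vertex, and $\Theta_z$ is a forest for every Z-type vertex $z$ of $\Lambda$.
\end{itemize}
\end{thmIntro}

The criterion stated in \cite[Theorem 2 and Section 8]{PS16} is (ii) with $\Lambda'=\Lambda$ and without the requirement that components be trees. We do not prove it in that form, because both of its implications fail, already in free groups (Examples \ref{Ex1} and \ref{Ex2}). Theorem \ref{T2} has the same hypotheses ($A\neq 1$ is implicit in the definition of the pointed tree) and decides independence for all tuples. Corollary \ref{Original} recovers the original wording when the two phenomena behind these examples are absent. The envelopes and blocks of the sequel \cite{PS18} anticipate both corrections; see Example \ref{Ex3} for a comparison.

As in \cite{PS16}, we use atomicity to turn forking into a question about $\Aut_A(G)$. We rely on the same foundations: stability, the JSJ tree, the shortening argument and Perin's theorem on preretractions. No result of \cite{PS16} or \cite{PS18} is used. The proof is shorter for three reasons.
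\begin{itemize}
\item An automorphism which fixes $H$ fixes the subtree spanned by $H$. We use this in place of algebraic closures, JSJ trees relative to $B$ and $C$, and universal compatibility.
\item An automorphism is encoded by a cocycle on the tree, and erasing part of the cocycle gives another automorphism. This replaces the commutation relations and normal forms in the modular group.
\item On a surface we count the crossings of two arcs under Dehn twists. This replaces the curve complex and the theorems of Masur--Minsky and Bestvina--Fujiwara.
\end{itemize}

Section \ref{SModel} contains the model theory. Section \ref{SFree}, which is not used later, proves Theorem \ref{T1}. Sections \ref{SJSJ}, \ref{SIso} and \ref{SArcs} deal in turn with the JSJ tree, atomicity and surfaces. Theorem \ref{T2} is proved in Section \ref{SMain}, and the examples come last.

\section{Forking independence and orbits}\label{SModel}

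All tuples are finite. We use the basic properties of forking in a stable theory, for which see \cite[Chapter 1]{Pi96}. In particular, a formula which does not fork over $A$ is satisfied in every model $\mathcal M\supseteq A$. Indeed, it belongs to a global type which does not fork over $\mathcal M$, and such a type is finitely satisfiable in $\mathcal M$.

The next lemma is the form taken, in an atomic model, by the classical description of non forking through finitely many conjugates of a formula.

\begin{lemma}\label{Cover}
Let $\mathcal M$ be a stable structure, $A\subseteq\mathcal M$ and $\Gamma=\Aut(\mathcal M/A)$. Assume that the $\Gamma$-orbit of every tuple is definable over $A$. Then $\bar b$ and $\bar c$ are independent over $A$ if and only if $\Gamma$ is covered by finitely many left translates of the product of stabilizers $\Gamma_{\bar c}\Gamma_{\bar b}$.
\end{lemma}

\begin{proof}
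Let $\pi(\bar x)$ and $\phi(\bar x,\bar y)$ be formulas over $A$ defining the orbits of $\bar b$ and $(\bar b,\bar c)$. Then $\pi$ isolates $\tp(\bar b/A)$ and $\phi(\bar x,\bar c)$ isolates $\tp(\bar b/A\bar c)$. For $\theta\in\Gamma$, the formula $\phi(\bar x,\theta\bar c)$ defines $\theta\Gamma_{\bar c}\bar b$. So the covering condition says that $\pi(\bar x)$ implies a finite disjunction of formulas $\phi(\bar x,\theta\bar c)$.

If it does, a non forking extension of $\tp(\bar b/A)$ to $\mathcal M$ contains one of these formulas. Hence $\phi(\bar x,\bar c)$ does not fork over $A$, and the tuples are independent.

Conversely, assume independence, and let $\bar b'$ realize $\pi$ in the monster model. By symmetry and invariance $\phi(\bar b',\bar y)$ does not fork over $A$. It therefore has a solution in $\mathcal M$, necessarily in $\Gamma\bar c$. Thus every realization of $\pi$ satisfies some $\phi(\bar x,\theta\bar c)$, and compactness concludes.
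\end{proof}

\section{Independence over a free factor}\label{SFree}

We need three known results. Non abelian free factors of a free group are elementary subgroups \cite{KM,Se6}. A basis is an independent set \cite{Pi08}. Tuples of $\F_n$ with the same type are in the same orbit under $\Aut(\F_n)$ \cite{PS12,OH}. The argument follows \cite{PS16}, with an indiscernible sequence in place of the stationarity theorem proved there.

\begin{proof}[Proof of Theorem \ref{T1}]
The condition is sufficient because a basis is an independent set.

Conversely, write $\F_n=A*K_0$, take copies $K_1,K_2,\dots$ of $K_0$, and let $\bar b_i$ be the copy of $\bar b$ in $A*K_i$. Permuting the factors $K_i$ of $A*K_0*K_1*\cdots$ shows that $(\bar b_i)$ is indiscernible over $A$. So $\bar b=\bar b_0$ and $\bar b_1$ have the same strong type over $A$. Both are independent from $\bar c$ over $A$, hence they have the same type over $A\bar c$. Some automorphism of $F=K_1*A*K_0$ thus fixes $A\bar c$ and sends $\bar b_1$ to $\bar b$. It yields $F=P'*A*Q'$ with $\bar b\in P'*A$ and $\bar c\in A*Q'$.

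Let $\F_n$ act on the tree of the amalgam $F=(P'*A)*_A(A*Q')$. Since $\F_n$ is malnormal in $F$, edges outside the $\F_n$-orbit of the base edge have trivial stabilizer in $\F_n$. So $F_1*_AF_2$ is a free factor of $\F_n$, where $F_1=\F_n\cap(P'*A)$ and $F_2=\F_n\cap(A*Q')$. By Kurosh's theorem $A$ is a free factor of both $F_1$ and $F_2$, and the result follows.
\end{proof}

\section{JSJ decompositions and automorphisms}\label{SJSJ}

From now on $G,A,B,C$ are as in Theorem \ref{T2}. We write $\Gamma_H$ for the group of automorphisms of $G$ fixing $H$ pointwise, and $\Gamma=\Gamma_A$. Recall that roots are unique in $G$. Each non trivial element lies in a unique maximal cyclic subgroup, which is its centralizer and is malnormal.

\subsection{The pointed tree}

Start from the tree of cylinders of the cyclic JSJ deformation space relative to $A$. If $A$ is not cyclic, the basepoint $v_A$ is the vertex fixed by $A$. If $A$ is cyclic, one adds an orbit of leaves: $v_A$ is stabilized by the centralizer of $A$, and is joined to the Z-type vertex with that stabilizer. If there is no such vertex we first create it, as a leaf attached to the unique vertex fixed by $A$. (This merely subdivides the edge added in \cite{PS16}.)

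As in \cite{PS16}, surfaces must be punctured tori or have Euler characteristic at most $-2$. Should a once punctured Klein bottle occur, we cut it along its unique two-sided simple closed geodesic, inserting a Z-type vertex. Pairs of pants and twice punctured projective planes, whose mapping class groups are finite, count as rigid. See \cite[Section 5.1.4]{GL17} for these surfaces.

Call the resulting tree $T$, and let $\Lambda=T/G$. We use the following standard properties \cite[Theorem 2]{GL11}, \cite[Section 9]{GL17}, \cite[Section 3]{PS12}.

\begin{fact}\label{Tree}
The graph $\Lambda$ is finite, vertex groups are finitely generated, and edge groups are infinite cyclic. Moreover:
\begin{itemize}
\item[(a)] Each edge joins a Z-type vertex to a rigid or surface type vertex. The stabilizers of Z-type vertices are pairwise distinct maximal cyclic subgroups.
\item[(b)] The vertex $v_A$ is rigid and fixed by $A$. Rigid vertices outside its orbit have non abelian stabilizers.
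\item[(c)] If $v$ is of surface type, $G_v$ is the fundamental group of a compact surface with non empty boundary, and $e\mapsto G_e$ is a bijection from the edges at $v$ to the maximal boundary subgroups.
\item[(d)] The group $\Gamma$ acts on $T$, fixing $v_A$ and preserving types, with $\theta(gx)=\theta(g)\theta(x)$.
\end{itemize}
\end{fact}

\begin{defi}\label{Defs}
For a subgroup $H\supseteq A$, let $T_H$ be the convex hull of $Hv_A$, and let $\Lambda_H$ be its image in $\Lambda$.

Let $z$ be a Z-type vertex of $\Lambda$. On the edges at $z$, let $\sim_H$ be the equivalence relation generated by the pairs which have lifts in $T_H$ with a common Z-type endpoint. The bipartite graph $\Theta_z$ has a vertex for each $\sim_B$-class and a vertex for each $\sim_C$-class. Each edge $e$ at $z$ gives an edge of $\Theta_z$, joining the two classes of $e$.

A \emph{Z-refinement} $\Lambda'$ is obtained by replacing each Z-type vertex $z$ by a finite tree of groups, all of them equal to $G_z$, and attaching each edge at $z$ to some vertex of this tree. The new vertices are of Z-type. We write $T'$ for the Bass--Serre tree, and define $T'_H$ and $\Lambda'_H$ as above.
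\end{defi}

\begin{rmk}\label{Hull}
The group $\Gamma_H$ fixes $Hv_A$ pointwise, so it fixes $T_H$ pointwise. Also, each vertex of $T_H$ outside $Hv_A$ lies on at least two edges of $T_H$.
\end{rmk}

\subsection{Preretractions}

A \emph{preretraction} is an endomorphism of $G$ which is a conjugation on each non surface type vertex group and has non abelian image on each surface type vertex group. Let $\Gamma^0\leq\Gamma$ be the subgroup of automorphisms which are preretractions. Its elements fix $G_{v_A}$ pointwise, since either $A$ has trivial centralizer or $G_{v_A}$ is cyclic.

\begin{fact}\label{Short}
\begin{itemize}
\item[(a)] The subgroup $\Gamma^0$ has finite index in $\Gamma$.
\item[(b)] There is a finite set $U\subseteq G\setminus\{1\}$ with the following property. If an endomorphism $h$ fixes $A$ pointwise and is not an automorphism, then $h\sigma$ kills an element of $U$ for some $\sigma\in\Gamma^0$.
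\item[(c)] Every preretraction which fixes $A$ pointwise is an automorphism.
\end{itemize}
\end{fact}

Here is how these statements follow from the literature. By Rips and Sela \cite{RS} (see \cite[Theorem 4.1]{PS12}), the elements of $\Gamma$ which are products of conjugations and of Dehn twists of cyclic splittings relative to $A$ form a subgroup of finite index. They act by conjugation on any subgroup which is elliptic in all such splittings. The small surfaces which we declared rigid cost only a further finite index. This gives (a).

An injective endomorphism fixing $A$ is onto \cite[Theorem 4.2]{PS12}. A non injective one factors through one of finitely many proper quotients, after precomposition by an element of $\Gamma$ \cite[Theorem 4.4]{PS12}. Choose a non trivial element in each kernel, and let $U$ consist of their images under representatives of $\Gamma^0\backslash\Gamma$. This gives (b).

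Finally, a non injective preretraction makes $G$ an extended hyperbolic floor over $A$, by \cite[Proposition 5.11]{Pe} and its erratum (see also \cite{GLS} for the relative setting). So concreteness gives (c).

\subsection{Cocycles}

The following is a variant of the usual description of automorphisms of a graph of groups \cite{BJ,Le}. Let $T'$ be the tree of a Z-refinement, possibly $T$ itself, and let $V$ be its set of non surface type vertices. A \emph{system of conjugators} for an endomorphism $\theta$ is a map $k:V\to G$ such that
\begin{equation}\label{Conj}
k_{v_A}=1,\qquad k_{gx}=\theta(g)\,k_x\,g^{-1}\quad(g\in G,\ x\in V).
\end{equation}
Taking $g\in G_x$ shows that $\theta$ is conjugation by $k_x$ on $G_x$. Conversely, every $\theta\in\Gamma^0$ has such a system: choose a conjugator at one vertex of each orbit, with $k_{v_A}=1$, and extend by \eqref{Conj}. If $x$ is rigid, $k_x=k_x(\theta)$ is uniquely determined, by Fact \ref{Tree}(b).

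A \emph{cell} is either the star of a surface type vertex, or an edge with both endpoints in $V$. Each edge lies in exactly one cell. A \emph{cocycle} assigns an element $j(x,y)\in G$ to all $x,y\in V$ in a common cell, so that $j(x,y)j(y,w)=j(x,w)$ within each cell and $j(gx,gy)=g\,j(x,y)\,g^{-1}$. For instance, a system of conjugators gives the cocycle $k_x^{-1}k_y$.

\begin{lemma}\label{Glue}
Every cocycle $j$ comes from a system of conjugators for some endomorphism $\theta$. Suppose that, for each surface type vertex $v$ and each $x$ adjacent to $v$, the map $s\mapsto j(x,sx)s$ has non abelian image on $G_v$. Then $\theta\in\Gamma^0$.
\end{lemma}

\begin{proof}
As $T'$ is a tree, we can start from $k_{v_A}=1$ and solve $k_y=k_xj(x,y)$ cell by cell. By equivariance of $j$, the element $k_{gx}\,g\,k_x^{-1}$ does not change when $x$ moves within a cell. So it is independent of $x$, and we call it $\theta(g)$. Then \eqref{Conj} holds, and
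\[
\theta(gh)=(k_{ghx}\,g\,k_{hx}^{-1})(k_{hx}\,h\,k_x^{-1})=\theta(g)\theta(h).
\]
For $s\in G_v$ we have $\theta(s)=k_x\,j(x,sx)s\,k_x^{-1}$. Under the extra assumption $\theta$ is therefore a preretraction fixing $A$, and Fact \ref{Short}(c) applies.
\end{proof}

\section{Definable orbits}\label{SIso}

The next result appears in \cite[Section 5]{PS16}, and in \cite{OH} for free groups. We include the argument, which goes back to \cite{PS12}.

\begin{prop}\label{Atomic}
The $\Gamma$-orbit of every tuple is definable over $A$.
\end{prop}

\begin{proof}
Identify an endomorphism with the image of a fixed generating tuple. Call it \emph{admissible} if it fixes $A$ pointwise and has non abelian image on each surface type vertex group. This is a first-order condition over $A$, because $G$ is finitely presented and equationally noetherian \cite{Se7}. Hence so is the following condition $\Phi(h)$:
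\begin{quote}
$h$ is admissible, and no admissible $h'$ which agrees with $h$ up to conjugation on each non surface type vertex group kills an element of $U$.
\end{quote}
If $h\in\Gamma$ and $h'$ is as in $\Phi$, then $h^{-1}h'$ is a preretraction fixing $A$. It is injective by Fact \ref{Short}(c), so $\Phi(h)$ holds. If $h$ is admissible but not in $\Gamma$, the map $h'=h\sigma$ of Fact \ref{Short}(b) shows that $\Phi(h)$ fails. Thus $\Phi$ defines $\Gamma$, and the orbit of $\bar d$ is defined by $\exists h\,(\Phi(h)\wedge\bar x=h(\bar d))$.
\end{proof}

\section{Arcs and Dehn twists}\label{SArcs}

Let $\Sigma$ be a compact surface with non empty boundary, orientable or not, which is a punctured torus or has Euler characteristic at most $-2$. Identify its interior with a finite area quotient $\Hyp/S$. Maximal boundary subgroups of $S$ then correspond to parabolic points of $\partial\Hyp$.

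An \emph{arc} is an $S$-orbit of geodesics joining two distinct parabolic points; it need not be simple. A \emph{curve} is a two-sided simple closed geodesic. If $\alpha$ is an arc and $\xi$ an arc or a curve, $i(\alpha,\xi)$ is the number of lifts of $\xi$ crossing a given lift of $\alpha$. It is finite, as there are no crossings far out in the cusps.

An automorphism of $S$ which permutes the maximal boundary subgroups is induced by a homeomorphism of $\Sigma$ \cite[Section 5.7]{ZVC}. So it induces a homeomorphism of $\partial\Hyp$, and acts on arcs and curves preserving $i$.

\begin{rmk}\label{Line}
Let $f$ be a homeomorphism of $\R$ which commutes with $x\mapsto x+1$ and fixes a point $x_0$. Then $f$ is increasing and fixes $x_0+\mathbb Z$, so $|f^n(x)-x|\leq 1$ for all $x$ and $n$.
\end{rmk}

We first prove a weak form of a classical inequality (compare \cite[Proposition 3.4]{FM}).

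\begin{lemma}\label{Twist}
Let $\tau$ be the Dehn twist about a curve $\delta$ which crosses the arc $\alpha$. Then $i(\tau^n\alpha,\xi)$ tends to infinity with $n$ if $\delta$ crosses $\xi$, and is constant otherwise.
\end{lemma}

\begin{proof}
If $\delta$ does not cross $\xi$, then $\tau\xi=\xi$. Otherwise, choose lifts $\tilde\alpha$ and $\tilde\xi$ crossing the same lift $D$ of $\delta$, and let $d$ generate the stabilizer of $D$. As $\delta$ is two-sided, we may identify each component of $\partial\Hyp\setminus\partial D$ with $\R$ so that $d$ acts by $x\mapsto x+1$.

The lifts of $\delta$ cut $\Hyp$ into regions, two of which are adjacent to $D$. Up to replacing $d$ by its inverse, $\tau$ has a lift $\tilde\tau$ which commutes with $d$, fixes the ideal points of the first region, and acts as $d$ on those of the second. Apply Remark \ref{Line} to $\tilde\tau$ on one line and to $d^{-1}\tilde\tau$ on the other. The endpoints of $\tilde\tau^n\tilde\alpha$ are then $(O(1),\,n+O(1))$, while those of $d^m\tilde\xi$ are $(m+O(1),\,m+O(1))$. These geodesics cross for all but a bounded number of integers $m\in[0,n]$.
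\end{proof}

We also need a finite family $\mathcal D$ of curves whose union is connected and meets every arc. The usual chains will do.
\begin{itemize}
\item Suppose $\Sigma$ is orientable of genus $g\geq1$, with $p$ boundary components. Take a chain of $2g$ curves on the closed surface, and replace the first by $p$ parallel copies. Make one hole in each of the $p$ complementary discs.
\item Otherwise $\Sigma$ is a sphere with $p\geq4$ holes, some possibly filled by M\"obius bands. Draw the holed sphere as a disc with $p-1$ holes in a row, and take the $p-2$ curves surrounding two consecutive holes.
\end{itemize}
In both cases the curves are essential and pairwise non isotopic, they form no bigon, and no three meet pairwise. So the system is isotopic to a geodesic one. Its union is connected, and each complementary region which meets $\partial\Sigma$ is a collar of a boundary component, so contains no arc.

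\begin{prop}\label{Escape}
For any arcs $\beta,\gamma_1,\dots,\gamma_r$ and any $N\geq0$, some product of Dehn twists $\tau$ satisfies $i(\tau\beta,\gamma_l)>N$ for all $l$.
\end{prop}

\begin{proof}
Among the images of $\beta$ under products of twists, choose $\alpha$ maximizing the number of $\xi\in\mathcal D\cup\{\gamma_1,\dots,\gamma_r\}$ with $i(\alpha,\xi)>N$. Suppose $\delta\in\mathcal D$ crosses $\alpha$. By Lemma \ref{Twist} and maximality, each $\xi$ in this set which crosses $\delta$ has $i(\alpha,\xi)>N$, and in particular crosses $\alpha$. Some member of $\mathcal D$ crosses $\alpha$, so by connectedness they all do. Each $\gamma_l$ crosses one of them, whence $i(\alpha,\gamma_l)>N$.
\end{proof}

\section{Independence over big sets}\label{SMain}

We now prove Theorem \ref{T2}. By Lemma \ref{Cover} and Proposition \ref{Atomic}, condition (i) says that
\begin{equation}\label{Cov}
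\Gamma=\theta_1\Gamma_C\Gamma_B\cup\dots\cup\theta_r\Gamma_C\Gamma_B\quad\text{for some }\theta_1,\dots,\theta_r\in\Gamma.
\end{equation}

\subsection{Proving independence}

\begin{proof}[Proof of (iii)$\Rightarrow$(ii)]
Add edges to each forest $\Theta_z$ to make it a tree. Replace $z$ by this tree, attaching each edge $e$ at $z$ to the midpoint of the corresponding edge of $\Theta_z$.

Where a segment between points of $Bv_A$ passed through $z$ by edges $e$ and $e'$, it now goes from one midpoint to the other through their common $\sim_B$-class (or stays at the midpoint if $e=e'$). So the only new edges in $\Lambda'_B$ are half-edges at $\sim_B$-classes, and similarly for $C$. Thus $\Lambda'_B\cap\Lambda'_C$ contains no new edge. The old edges now have distinct Z-type endpoints, so each component is a star with at most one non Z-type vertex. This vertex is not of surface type by assumption.
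\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(i)]
Let $\theta\in\Gamma^0$. Each component of $\Lambda'_B\cap\Lambda'_C$ is a tree, so it lifts isomorphically to $T'$; we take one of the lifts to contain $v_A$. On all the vertex groups of a lift, $\theta$ is conjugation by one and the same element. Indeed, start from the non Z-type vertex if there is one: by uniqueness of roots, a conjugator at a vertex also serves at each adjacent Z-type vertex. Hence $\theta$ has a system of conjugators with $k_x=k_y$ for every edge $xy$ above $\Lambda'_B\cap\Lambda'_C$.

Put $j(x,y)=k_x^{-1}k_y$ on the cells which contain an edge above $\Lambda'_B$, and $j=1$ on the others. This is a cocycle. On a surface group, $s\mapsto j(x,sx)s$ is either $s\mapsto k_x^{-1}\theta(s)k_x$ or the identity. So Lemma \ref{Glue} gives $\theta'\in\Gamma^0$, with conjugators $k'$.

By construction $k'=k$ on $T'_B$. A cell which has edges above both $\Lambda'_B$ and $\Lambda'_C$ is not the star of a surface type vertex. It is thus a single edge above the intersection, where $j=1$. Hence $k'=1$ on $T'_C$. As $\theta'(g)=k'_{gv_A}g$, the automorphism $\theta'$ agrees with $\theta$ on $B$ and fixes $C$. We have shown that $\Gamma^0\subseteq\Gamma_C\Gamma_B$, and \eqref{Cov} follows from Fact \ref{Short}(a).
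\end{proof}

\subsection{Proving forking}

It remains to prove (i)$\Rightarrow$(iii). We begin with surfaces.

\begin{lemma}\label{Surface}
If \eqref{Cov} holds, then $\Lambda_B\cap\Lambda_C$ has no surface type vertex.
\end{lemma}

\begin{proof}
By Fact \ref{Tree}(c), the arcs of the surfaces of $\Lambda$ are the $G$-orbits of pairs of distinct edges at surface type vertices of $T$. So $\Gamma$ permutes them. Suppose that a surface $\Sigma$ occurs in $\Lambda_B\cap\Lambda_C$. By Remark \ref{Hull}, it carries an arc $\beta$ fixed by $\Gamma_B$ and an arc $\gamma$ fixed by $\Gamma_C$.

A curve on $\Sigma$ defines a cyclic splitting of $G$ relative to $A$, so its Dehn twist is induced by an element of $\Gamma$. Proposition \ref{Escape} therefore gives $\theta\in\Gamma$ preserving $\Sigma$, such that $i(\theta\beta,\theta_l\gamma)>i(\beta,\gamma)$ whenever $\theta_l\gamma$ lies on $\Sigma$. By \eqref{Cov} we have $\theta\in\theta_l\eta\Gamma_B$ for some $l$ and some $\eta\in\Gamma_C$. Then $\theta_l\eta$ sends $(\beta,\gamma)$ to $(\theta\beta,\theta_l\gamma)$. It preserves $\Sigma$, hence also $i$, and this is a contradiction.
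\end{proof}

For Z-type vertices we need to know the conjugators of an automorphism which fixes $H$.

\begin{lemma}\label{Fixed}
Let $H\supseteq A$ and $\theta\in\Gamma^0\cap\Gamma_H$. Let $zx$ and $zy$ be edges of $T$, with $x$ and $y$ rigid, whose images in $\Lambda$ are $\sim_H$-equivalent. Then $k_x(\theta)=k_y(\theta)$.
\end{lemma}

\begin{proof}
We use Remark \ref{Hull} throughout. If $z'\in T_H$ is of Z-type, $\theta$ preserves $G_{z'}$. By malnormality, any element by which $\theta$ conjugates $G_{z'}$ lies in $G_{z'}$, and so $\theta$ is the identity on $G_{z'}$. It follows that $k_w=1$ for each rigid $w\in T_H$. This is clear from \eqref{Conj} if $w\in Hv_A$. Otherwise $w$ has two neighbours $z_1,z_2$ in $T_H$, and $k_w\in G_{z_1}\cap G_{z_2}=1$.

We claim that $\theta(g)=g$ whenever an edge $e$ and its translate $ge$ both lie in $T_H$. Let $w$ be the non Z-type endpoint of $e$. If $w$ is rigid, the claim follows from $k_w=k_{gw}=1$. If $w$ is of surface type, choose edges $f,f'\neq e$ at $w$ such that $f$ and $gf'$ lie in $T_H$. Since $\theta$ fixes $e$, $ge$ and $gf'$, the element $u=g^{-1}\theta(g)$ lies in $G_e$, and $\theta(f')=u^{-1}f'$. View the edges at $w$ as parabolic points. On the line $\partial\Hyp\setminus\{e\}$ the group $G_e$ acts by integer translations, and $\theta$ commutes with it and fixes $f$. By Remark \ref{Line} the points $\theta^n(f')=u^{-n}f'$ stay bounded. So $u=1$, as claimed.

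For an edge $e$ at $z$ with a translate $ge$ in $T_H$, put $\kappa(e)=\theta(g)^{-1}g$. By the claim, this does not depend on $g$. As $\theta$ fixes $gG_zg^{-1}$ pointwise, it depends only on the image of $e$ in $\Lambda$. Two edges carried into $T_H$ by the same $g$ have the same value, so $\kappa$ is constant on $\sim_H$-classes. Finally, if $e=zx$ with $x$ rigid, then $1=k_{gx}=\theta(g)k_xg^{-1}$, that is, $\kappa(e)=k_x$.
\end{proof}

\begin{lemma}
If \eqref{Cov} holds, then every $\Theta_z$ is a forest.
\end{lemma}

\begin{proof}
An embedded cycle in $\Theta_z$ gives distinct edges $e_1,\dots,e_{2m}$ at $z$, with $m\geq1$ and
\[
e_1\sim_Be_2\sim_Ce_3\sim_B\dots\sim_Be_{2m}\sim_Ce_1.
\]
They all lie in $\Lambda_B\cap\Lambda_C$. Lift them to edges $zx_1,\dots,zx_{2m}$ at one vertex of $T$, again called $z$. The $x_l$ are rigid by Lemma \ref{Surface}.

For $\theta\in\Gamma^0$ put $d_l(\theta)=k_{x_l}^{-1}k_{x_{l+1}}$, with indices modulo $2m$. On $G_z$, the map $\theta$ is conjugation by each of the $k_{x_l}$, so $d_l(\theta)\in G_z$. From $k_x(\theta\eta)=\theta(k_x(\eta))\,k_x(\theta)$ we get
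\[
d_l(\theta\eta)=k_{x_l}(\theta)^{-1}\,\theta(d_l(\eta))\,k_{x_{l+1}}(\theta)=d_l(\eta)\,d_l(\theta).
\]
So the $d_l$ are homomorphisms $\Gamma^0\to G_z\cong\mathbb Z$, and their product is trivial. Set
\[
\chi=d_1d_3\cdots d_{2m-1}=(d_2d_4\cdots d_{2m})^{-1}.
\]
By Lemma \ref{Fixed}, the kernel $K$ of $\chi$ contains both $\Gamma^0\cap\Gamma_B$ and $\Gamma^0\cap\Gamma_C$.

On the other hand, let $1\neq u\in G_z$. Apply Lemma \ref{Glue} to the cocycle with $j(gz,gx_1)=gug^{-1}$ which is trivial on all other cells. The resulting Dehn twist has $\chi=u^{-1}$, so $K$ has infinite index in $\Gamma$.

Since $\Gamma^0$ has finite index, \eqref{Cov} now covers $\Gamma$ by finitely many sets $\rho K\sigma$. Each is a coset of a subgroup of infinite index. By B.~H.~Neumann's lemma \cite{Ne}, no group is a finite union of such cosets.
\end{proof}

This completes the proof of Theorem \ref{T2}.

\section{Examples and comparison with earlier statements}

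We first record when no refinement is needed.

\begin{cor}\label{Original}
Suppose that at each Z-type vertex the edges of $\Lambda_B$ are all $\sim_B$-equivalent, and likewise for $C$. Then one may take $\Lambda'=\Lambda$ in Theorem \ref{T2}(ii). If moreover no two edges of $\Lambda_B\cap\Lambda_C$ have the same endpoints, the requirement that components be trees may be dropped.
\end{cor}

\begin{proof}
Two edges of $\Lambda_B\cap\Lambda_C$ at $z$ would form a cycle in $\Theta_z$. So (iii) implies (ii) for $\Lambda$ itself. For the last assertion, a connected subgraph of $\Lambda$ with at most one non Z-type vertex and no double edge is a star.
\end{proof}

In each example below $G$ is free, and the vertex groups of the given graph of groups are elliptic in every splitting relative to $A$. Since edge groups are infinite, $G$ is freely indecomposable relative to $A$, and the graph is a JSJ decomposition. It is its own tree of cylinders, so it is $\Lambda$.

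\begin{ex}[Components must be trees]\label{Ex1}
Let $G=\langle a,t\rangle$ and $A=\langle a,tat^{-1}\rangle$. Then $\Lambda$ consists of $v_A$, with group $A$, joined by two edges to a Z-type vertex with group $\langle a\rangle$. There is only one non Z-type vertex, and it is rigid, so the criterion of \cite{PS16} holds for $\bar b=\bar c=t$. But the automorphisms $t\mapsto ta^n$ show that $t$ is not algebraic over $A$, so it forks with itself.
\end{ex}

\begin{ex}[Refinements are needed]\label{Ex2}
Let $G$ have basis $p,q,r_1,r_2,s,t$, and let
\[
A=\langle p,\ sps^{-1},\ tpt^{-1},\ r_1qr_1^{-1},\ r_2pqr_2^{-1}\rangle.
\]
The rigid vertex groups are $A$ and $R=\langle p,q\rangle$; the latter is elliptic whenever $p$, $q$ and $pq$ are. The Z-type vertices $\langle q\rangle$ and $\langle pq\rangle$ are each joined once to $A$ and once to $R$. The vertex $\langle p\rangle$ is joined to $R$ by an edge $e_R$, and to $A$ by edges $e_0,e_s,e_t$ corresponding to the first three generators of $A$.

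Take $\bar b=(s,tqt^{-1})$ and $\bar c=q$. The segments from $v_A$ to its translates by $s$, $tqt^{-1}$ and $q$ project onto $e_s\cup e_0$, $e_t\cup e_R$ and $e_0\cup e_R$. So one component of $\Lambda_B\cap\Lambda_C$ contains both rigid vertices, and the criterion of \cite{PS16} predicts forking.

However, any $\theta\in\Gamma^0$ conjugates $R$ by some $p^l$, and sends $s,t$ to elements $sp^m,tp^n$. The automorphism $s\mapsto sp^m$, $t\mapsto tp^{n+l}$ which fixes the rest of the basis lies in $\Gamma_C$ and agrees with $\theta$ on $\bar b$. Thus $\Gamma^0\subseteq\Gamma_C\Gamma_B$, and the tuples are independent.
\end{ex}

\begin{ex}[Long cycles matter]\label{Ex3}
The criterion of \cite{PS18} cuts $\Lambda_B$ and $\Lambda_C$ into blocks and compares them two at a time. It gives the right answer in both examples above. Now let $G=\langle a,t_1,t_2,t_3\rangle$, put $t_0=1$, and let $A$ be generated by the four elements $t_lat_l^{-1}$. Then $\Lambda$ has four edges $e_0,\dots,e_3$ from $v_A$ to a single Z-type vertex $z$.

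For $\bar b=(t_1,t_3t_2^{-1})$ and $\bar c=(t_2t_1^{-1},t_3)$, the classes are $\{e_0,e_1\},\{e_2,e_3\}$ and $\{e_1,e_2\},\{e_3,e_0\}$. They are no larger by Lemma \ref{Fixed}, applied to the automorphisms which multiply $t_2,t_3$, respectively $t_1,t_2$, on the right by $a$. So $\Theta_z$ is a square, and the tuples fork. Yet each class for $B$ shares just one edge with each class for $C$, so a comparison in pairs does not detect this.
\end{ex}

\begin{thebibliography}{99}\small

\bibitem{BJ} H. Bass and R. Jiang, \emph{Automorphism groups of tree actions and of graphs of groups}, J. Pure Appl. Algebra 112 (1996).

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{GL11} V. Guirardel and G. Levitt, \emph{Trees of cylinders and canonical splittings}, Geom. Topol. 15 (2011).

\bibitem{GL17} V. Guirardel and G. Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque 395 (2017).

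\bibitem{GLS} V. Guirardel, G. Levitt and R. Sklinos, \emph{Towers and the first-order theory of hyperbolic groups}, arXiv:2007.14148.

\bibitem{KM} O. Kharlampovich and A. Myasnikov, \emph{Elementary theory of free non-abelian groups}, J. Algebra 302 (2006).

\bibitem{Le} G. Levitt, \emph{Automorphisms of hyperbolic groups and graphs of groups}, Geom. Dedicata 114 (2005).

\bibitem{Ne} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954).

\bibitem{OH} A. Ould Houcine, \emph{Homogeneity and prime models in torsion-free hyperbolic groups}, Confluentes Math. 3 (2011).

\bibitem{Pe} C. Perin, \emph{Elementary embeddings in torsion-free hyperbolic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 631--681; erratum, 46 (2013), 851--856.

\bibitem{PS12} C. Perin and R. Sklinos, \emph{Homogeneity in the free group}, Duke Math. J. 161 (2012).

\bibitem{PS16} C. Perin and R. Sklinos, \emph{Forking and JSJ decompositions in the free group}, J. Eur. Math. Soc. 18 (2016), 1983--2017. We refer to the version arXiv:1303.1378.

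\bibitem{PS18} C. Perin and R. Sklinos, \emph{Forking and JSJ decompositions in the free group II}. We refer to the version arXiv:1801.07908.

\bibitem{Pi96} A. Pillay, \emph{Geometric stability theory}, Oxford University Press, 1996.

\bibitem{Pi08} A. Pillay, \emph{Forking in the free group}, J. Inst. Math. Jussieu 7 (2008).

\bibitem{RS} E. Rips and Z. Sela, \emph{Structure and rigidity in hyperbolic groups I}, Geom. Funct. Anal. 4 (1994).

\bibitem{Se6} Z. Sela, \emph{Diophantine geometry over groups VI: the elementary theory of a free group}, Geom. Funct. Anal. 16 (2006).

\bibitem{Se7} Z. Sela, \emph{Diophantine geometry over groups VII: the elementary theory of a hyperbolic group}, Proc. London Math. Soc. 99 (2009).

\bibitem{Se8} Z. Sela, \emph{Diophantine geometry over groups VIII: stability}, Ann. of Math. 177 (2013).

\bibitem{ZVC} H. Zieschang, E. Vogt and H.-D. Coldewey, \emph{Surfaces and planar discontinuous groups}, Lecture Notes in Math. 835, Springer, 1980.

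\end{thebibliography}

\end{document}
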